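\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Local limit laws for occupation times]{Local limit laws for occupation times of sets of infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interval maps with two full $C^2$ branches and two indifferent fixed points. For every absolutely continuous initial law, we show that the occupation time of a branch is asymptotic in total variation to that of an explicit alternating renewal process. Neither regular variation nor any balance between the fixed points is assumed. Under regular variation we obtain local limit theorems for all pairs of orders of the fixed points. They strengthen the Darling--Kac law of Aaronson, Thaler and Zweim\"uller for barely infinite sets to convergence in total variation, and identify Cauchy fluctuations around their weak law of large numbers. The results follow from abstract theorems on transformations with c.f.-mixing return processes.

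\smallskip
2020 Mathematics Subject Classification: 37A40, 37A50, 37E05, 60F05, 60K05

\smallskip
Keywords: infinite invariant measure, occupation time, local limit theorem, total variation, Darling--Kac theorem, arcsine law
\end{abstract}

\maketitle

\section{Introduction}

For a conservative ergodic measure preserving transformation (c.e.m.p.t.) $T$ of a $\sigma$-finite space $(X,\mathcal A,\mu)$, write $\bS_n(B):=\sum_{k=0}^{n-1}1_B\circ T^k$. Aaronson, Thaler and Zweim\"uller \cite{ATZ} showed that the Darling--Kac theorem, which concerns sets of finite measure, persists for certain ``barely infinite'' sets $B$, provided that the wandering rate varies regularly. We determine the asymptotic distribution of $\bS_n(B)$ without either restriction, and we do so in total variation.

We first state the results for interval maps. Let $c\in(0,1)$, $A:=(0,c)$ and $B:=(c,1)$, and suppose that $T:[0,1]\to[0,1]$ has the following properties.
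\begin{enumerate}
\item[(1)] The restrictions of $T$ to $A$ and $B$ extend to increasing $C^2$-diffeomorphisms of $[0,c]$ and $[c,1]$ onto $[0,1]$, with inverses $f_0$ and $f_1$.
\item[(2)] The derivatives of these extensions equal $1$ at the fixed points $0$ and $1$, and exceed $1$ everywhere else.
\end{enumerate}
The local convexity assumed in \cite{ATZ} is not needed. Such a map is a c.e.m.p.t.\ for a measure $\mu$ equivalent to Lebesgue measure $\lambda$, with $\mu(A)=\mu(B)=\infty$ (see \cite{T1} and section \ref{S:maps}). Orbits pass into $A$ through $Y_A:=(c,f_1(c))$ and into $B$ through $Y_B:=(f_0(c),c)$. We normalize $\mu$ so that both intervals have measure one. The lengths $\xi$ and $\eta$ of the ensuing runs in $A$ and in $B$ then have tails
\begin{equation}\label{tails}
\Pr[\xi>k]=\mu\bigl((c,f_1f_0^k(c))\bigr),\qquad
\Pr[\eta>k]=\mu\bigl((f_0f_1^k(c),c)\bigr),\qquad k\ge0 .
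\end{equation}

\medskip
\textbf{Approximation in total variation.} For lattice valued functions $R_n$ on $X$ and lattice valued random variables $R_n'$ we write $R_n\approx R_n'$ if
\[
\sum_k\bigl|\nu(R_n=k)-\Pr[R_n'=k]\bigr|\longrightarrow0
\quad\text{for every probability }\nu\ll\mu .
\]
This is the sense in which our limit theorems are local.

Let $\xi_0^*,\eta_0^*,\xi_1^*,\eta_1^*,\dots$ be independent, with the laws of $\xi$ and $\eta$ respectively. Put $U_j^*:=\sum_{i<j}\xi_i^*$ and $V_j^*:=\sum_{i<j}\eta_i^*$. Write down $\xi_0^*$ letters $A$, then $\eta_0^*$ letters $B$, and so on, and let $S_n^*$ count the letters $B$ among the first $n$. Its law is given by Tak\'acs' formula
\[
\Pr[S_n^*\le k]=\sum_{j\ge0}\Pr[U_j^*<n-k\le U_{j+1}^*]\,\Pr[V_j^*\le k],\qquad 0\le k<n .
\]

\begin{theorem}[Renewal approximation for arbitrary cusps]\label{T1}
For every map $T$ satisfying (1) and (2),
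\[
\bS_n(B)\approx S_n^* .
\]
\end{theorem}

Hence, for arbitrary functions $g_n$, the sequences $g_n(\bS_n(B))$ and $g_n(S_n^*)$ have the same limit laws along the same subsequences. The theorem covers infinitely flat fixed points, and fixed points which have no order at all.

\medskip
\textbf{Local limit laws.} Let $\cR_\varrho$ be the class of functions which vary regularly at infinity with index $\varrho$ (see \cite{BGT}). Suppose now that
\begin{equation}\label{RV}
Tx=x+x^{1+p_0}\ell_0(x),\qquad 1-T(1-x)=x+x^{1+p_1}\ell_1(x)
\end{equation}
near $0^+$, with $p_0,p_1\ge1$ and slowly varying $\ell_0,\ell_1$. Put $\alpha:=1/p_0$, $\beta:=1/p_1$, and
\begin{equation}\label{norming}
\begin{aligned}
L_A(t)&:=\E[\xi\wedge t],& a_A(t)&:=t/(\Gamma(2-\alpha)L_A(t)),\\
L_B(t)&:=\E[\eta\wedge t],& a_B(t)&:=t/(\Gamma(2-\beta)L_B(t)).
\end{aligned}
\end{equation}
Then $a_A\in\cR_\alpha$ and $a_B\in\cR_\beta$. Let $b_A,b_B$ be their asymptotic inverses. By $\cG_\alpha,\cG'_\beta$ we denote independent positive variables with Laplace transforms $e^{-t^\alpha}$ and $e^{-t^\beta}$, so that $\cG_1'=1$.

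\begin{theorem}[Local Darling--Kac and arcsine laws]\label{T2}
Let $T$ satisfy conditions (1) and (2) and have the expansions \eqref{RV}, with $(p_0,p_1)\ne(1,1)$. Let $n\to\infty$ through a set of integers along which $L_B(n)/L_A(n)\to\rho\in[0,\infty)$.
\begin{enumerate}
\item[a)] If $\rho=0$, as happens whenever $p_0>p_1$, then with $c_n:=b_B(a_A(n))$,
\[
\bS_n(B)\approx\bigl\lfloor c_n\,\cG'_\beta\,\cG_\alpha^{-\alpha/\beta}\bigr\rfloor .
\]
\item[b)] If $\rho>0$, then $\alpha=\beta$ and
\[
\bS_n(B)\approx\Bigl\lfloor n\,\frac{\rho^{1/\alpha}\cG'_\alpha}{\cG_\alpha+\rho^{1/\alpha}\cG'_\alpha}\Bigr\rfloor .
\]
\end{enumerate}
\end{theorem}

Up to exchanging $A$ and $B$, every sequence of times has a subsequence to which a) or b) applies. Barely infinite cusps are the case $p_1=1$ of a). There the limit is the Mittag-Leffler variable $\cG_\alpha^{-\alpha}$.

\medskip
\textbf{Fluctuations around the weak law.} For $p_0=p_1=1$ the limit found in \cite{ATZ} is a constant. In this case choose $s_A,s_B\in\cR_1$ with $m\Pr[\xi>s_A(m)]\to1$ and $m\Pr[\eta>s_B(m)]\to1$. Put $\ell_A:=L_A\circ s_A$ and $\ell_B:=L_B\circ s_B$. Choose integers $m_n$, and define $\theta_n$, by
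\begin{equation}\label{theta}
m_n\bigl(\ell_A(m_n)+\ell_B(m_n)\bigr)\sim n,\qquad
\theta_n:=\frac{\ell_B(m_n)}{\ell_A(m_n)+\ell_B(m_n)} .
\end{equation}
Let $\cC,\cC'$ be independent copies of the $1$-stable variable with
$\log\E[e^{it\cC}]=\int_0^\infty(e^{itx}-1-it(x\wedge1))x^{-2}dx$.

\begin{theorem}[Local Cauchy law for two barely infinite cusps]\label{T3}
Let $T$ satisfy conditions (1) and (2) and have the expansions \eqref{RV}, with $p_0=p_1=1$. Then
\[
\bS_n(B)\approx\bigl\lfloor\theta_nn+(1-\theta_n)s_B(m_n)\,\cC'-\theta_ns_A(m_n)\,\cC\bigr\rfloor .
\]
\end{theorem}

\begin{example}
Suppose that $T(1-x)=1-Tx$ for $x\neq c$, and that $T''(0)>0$. Then $\theta_n=1/2$ and $s_A(m_n)=s_B(m_n)\sim n/(2\log n)$. The variable $\mathcal K:=(\cC'-\cC)/\pi$ has the standard Cauchy law, and
\[
\bS_n(B)\approx\Bigl\lfloor\frac n2+\frac{\pi n}{4\log n}\,\mathcal K\Bigr\rfloor .
\]
\end{example}

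\begin{remark}
If $\mu(M\triangle B)<\infty$, then $\bS_n(M)/\bS_n(B)\to1$ a.e.\ by Hopf's theorem. Also, the random terms in theorem \ref{T3} are $o(\theta_nn)$. Therefore theorems \ref{T2} and \ref{T3} contain theorem 1 of \cite{ATZ}.

The local statements do not hold for all such $M$. Let $p_0>p_1$, and let $M$ consist of $B$ and those points of $Y_B$ which are followed by a run of odd length. On $Y_A$, the number $\bS_n(M)$ is odd whenever $T^{n-1}x\in A\setminus Y_B$. The probability of this event tends to one in Ces\`aro mean.
\end{remark}

\textbf{Earlier work.} The law in theorem \ref{T2} b) is due to Lamperti \cite{La}, and Thaler \cite{T2} proved weak convergence to it for interval maps. Abstract, multiray and functional versions are in \cite{TZ}, \cite{SY}, \cite{Se}. Aaronson and Sera \cite{AS} obtain weak limits for orbits conditioned to return at time $n$. These results assume regular variation. For index one, the limit law of the occupation frequencies is a point mass; see \cite{CS}, where their almost sure behaviour is determined. Weak limits for alternating renewal processes, including laws of the type in a), go back to Tak\'acs \cite{Ta1}, \cite{Ta2}. Yamato \cite{Ya} has joint multiscale weak limits for regenerative processes, and Berger \cite{Be} treats renewal theory in the Cauchy domain of attraction. We claim no novelty for the limit distributions as such.

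For Birkhoff sums of Gibbs--Markov maps, local limit theorems under regular variation are due to Aaronson and Denker \cite{AD}. Gou\"ezel \cite{Go} showed that such sums, if the variance is infinite, have a nondegenerate weak limit exactly when the corresponding independent sums do. That principle is the closest precursor of theorem \ref{T1}. Our proofs use Lindeberg's replacement method, Hoeffding's orthogonality for degenerate $U$-statistics, and the extraction of a Bernoulli part \cite{Mc}. They also use the familiar idea that weak convergence and smoothness together give a local theorem (see e.g.\ \cite{RR}).

There are two abstract results behind theorems \ref{T1} and \ref{T2}. Theorem \ref{T:ren} needs no regularity of tails, but asks for summable mixing coefficients. Theorem \ref{T:loc} needs regular variation but, like \cite{ATZ}, no rate of mixing. We do not know whether both assumptions can be dropped at once.

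\section{Sums of c.f.-mixing lattice processes}\label{S:sums}

For a sequence $(X_j)$ of discrete random variables let
\[
\psi(n):=\sup\Bigl|\log\frac{P(C\cap D)}{P(C)P(D)}\Bigr| .
\]
The supremum is over all $k$ and all events $C\in\sigma(X_j:j\le k)$ and $D\in\sigma(X_j:j\ge k+n)$ of positive probability. The sequence is \emph{continued-fraction (c.f.-)mixing} if $R:=\psi(1)<\infty$ and $\psi(n)\to0$.

From now on $(X_j)$ is stationary, and extended to $j\in\Z$. It takes values in a countable set $\gamma$, with $p_a:=P[X_0=a]>0$. Given $\Phi:\gamma\to\Z^d$, let $W_m:=\sum_{j=0}^{m-1}\Phi(X_j)$. Let $F_m:=\cL(W_m)$ be its law, and $F:=F_1$. \emph{Products and powers of measures on $\Z^d$ are convolutions}, and $\|\cdot\|$ is the total variation ($\ell^1$) norm. Let $\Lambda$ be the group generated by the differences of values of $\Phi$, and put $\Delta_a:=\delta_{\Phi(a)}-F$. We use the condition
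\begin{enumerate}
\item[(V)] for every linear form $l$ on $\mathbb R^d$, the variable $l(\Phi(X_0))$ is constant or has infinite variance.
\end{enumerate}

\begin{theorem}[Comparison with independent sums]\label{T:sums}
If $\sum_n\psi(n)<\infty$ and (V) holds, then $\|F_m-F^m\|\to0$.
\end{theorem}

We need three lemmas. The first one is the only place where (V) enters. For bounded $g:\gamma^2\to\mathbb R$ put
\[
D_g:=\sum_{a,b}g(a,b)\,p_ap_b\,\Delta_a\Delta_b,\qquad \kappa(m):=\sup_{|g|\le1}\|D_gF^m\| .
\]

\begin{lemma}[Smoothing by independent sums]\label{L:smooth}
a) For $x\in\Lambda$ we have $\|(\delta_x-\delta_0)F^m\|=O(m^{-1/2})$.

b) Under (V), $\kappa(m)=o(1/m)$.
\end{lemma}

\begin{proof}
The assertions only involve $p$, so we may take the $X_j$ independent. Let $L^2_0$ be the space of functions of mean zero in $L^2(\gamma,p)$. For $u\in L^2_0$ put $M_u:=\sum_au(a)p_a\delta_{\Phi(a)}$. By symmetry,
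$M_uF^{m-1}(w)=\E[m^{-1}\sum_{j<m}u(X_j);\,W_m=w]$. Hence
\begin{equation}\label{first}
\|M_uF^{m-1}\|\le m^{-1/2}\|u\|_2 .
\end{equation}
Taking $u=1_a/p_a-1_b/p_b$ proves a) for $x=\Phi(a)-\Phi(b)$. The $x$ for which the bound in a) holds form a group, so a) follows.

Assume (V). By \eqref{first}, $\mathcal N:=\{u\in L_0^2:\sqrt m\,\|M_uF^m\|\to0\}$ is a closed subspace. We claim that $\mathcal N=L^2_0$.

Let $u$ have finite support, with $\sum u(a)p_a=0$ and $\sum u(a)p_a\Phi(a)=0$. Then $M_u$ is a translate of a finitely supported measure on $\Lambda$ with mass and mean zero. In a basis of $\Lambda$, and after a further translation, the generating function of this measure is a polynomial which vanishes to second order at $(1,\dots,1)$. By Taylor's formula, $M_u$ is a finite linear combination of translates of measures $(\delta_x-\delta_0)(\delta_y-\delta_0)$ with $x,y\in\Lambda$. Using a) twice gives $\|M_uF^m\|=O(1/m)$, so $u\in\mathcal N$.

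Now let $v\in L_0^2$ be orthogonal to $\mathcal N$. On finitely supported functions, the form $u\mapsto\sum u(a)v(a)p_a$ vanishes on the common kernel of the $d+1$ forms just considered. It is thus a linear combination of them, that is, $v=\mathrm{const}+l\circ\Phi$ for some linear form $l$. By (V), $v$ is constant, hence zero. This proves the claim.

Let $\tilde g$ be the orthogonal projection of $g$ onto $L^2_0\otimes L^2_0$. Then $D_g=\sum\tilde g(a,b)p_ap_b\delta_{\Phi(a)+\Phi(b)}$, so that $D_gF^{m-2}(w)=\E[\tilde g(X_i,X_j);\,W_m=w]$ for $0\le i<j<m$. The variables $\tilde g(X_i,X_j)$, $i<j$, are orthogonal. Averaging over them gives
\begin{equation}\label{second}
\|D_gF^{m-2}\|\le\tbinom m2^{-1/2}\|g\|_2 .
\end{equation}
Let $|g|\le1$ and let $\gamma_0\subseteq\gamma$ be finite. Applying \eqref{second} to the part of $g$ outside $\gamma_0^2$, we get
\[
\kappa(m)\le\sum_{a,b\in\gamma_0}\|p_ap_b\Delta_a\Delta_bF^m\|+\frac2m\sqrt{p(\gamma\setminus\gamma_0)} .
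\]
Since $p_a\Delta_a=M_u$ for $u=1_a-p_a\in\mathcal N$, each term of the sum is $o(1/m)$. Letting $\gamma_0\uparrow\gamma$ proves b).
\end{proof}

\begin{lemma}[Loss of memory]\label{L:forget}
Let $(X_j)$ be c.f.-mixing.

a) For $x\in\Lambda$ we have $\|(\delta_x-\delta_0)F_m\|\to0$.

b) Let $\omega(m)$ be the norm distance between the law of $((X_j)_{j<0},W_m,(X_j)_{j\ge m})$ and the product of its three marginals. Then $\omega(m)\to0$.
\end{lemma}

\begin{proof}
We prove a) in the stronger form
\begin{equation}\label{cond}
e_x(m):=\E\bigl\|(\delta_x-\delta_0)\,\cL(W_m\mid X_j,\ j\notin[0,m))\bigr\|\longrightarrow0 .
\end{equation}
Let $\pi:=\cL(X_0\mid X_j,\ j\ne0)$ and $\pi_\ell:=\cL(X_0\mid X_j,\ 0<|j|\le\ell)$. By martingale convergence and Scheff\'e's lemma, $\varepsilon_\ell:=\E\|\pi-\pi_\ell\|\to0$. Cutting a cylinder on both sides of the site $0$ shows that $\pi_\ell\ge qp$, where $q:=e^{-4R}$.

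Fix $k,\ell\ge1$ and let $m>k(\ell+1)$. Put $t_i:=i(\ell+1)$ for $1\le i\le k$. Let $\cF$ be generated by all $X_j$ with $j\notin\{t_1,\dots,t_k\}$. The translate $\pi_\ell^i$ of $\pi_\ell$ to the site $t_i$ is $\cF$-measurable. The law of $X_{t_i}$ given $\cF,X_{t_1},\dots,X_{t_{i-1}}$ is a conditional expectation of the translate of $\pi$. Its expected distance from $\pi^i_\ell$ is therefore at most $\varepsilon_\ell$. Replacing these conditional laws one at a time, we obtain
\[
\E\bigl\|\cL(X_{t_1},\dots,X_{t_k}\mid\cF)-\pi_\ell^1\otimes\dots\otimes\pi_\ell^k\bigr\|\le k\varepsilon_\ell .
\]
Under the product law, $\sum_i\Phi(X_{t_i})$ has a distribution $\prod_i(qF+(1-q)K_i)$ with probability measures $K_i$. Hence, if $J$ is binomial with parameters $k$ and $q$,
\[
e_x(m)\le\E\|(\delta_x-\delta_0)\cL(W_m\mid\cF)\|\le2k\varepsilon_\ell+\E\|(\delta_x-\delta_0)F^J\| .
\]
Let $m$, then $\ell$, then $k$ tend to infinity. Lemma \ref{L:smooth} a) gives \eqref{cond}.

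For b), fix $\ell$ and a value $x_0$ of $\Phi$, and put $W':=W_{m-\ell}-W_\ell+2\ell x_0$. The difference $y:=W_m-W'$ lies in $\Lambda$, is tight uniformly in $m$, and is determined by the $X_j$ with $j\notin[\ell,m-\ell)$. Condition on these $X_j$. For any finite $\Lambda_0\subseteq\Lambda$, replacing $W_m$ by $W'$ changes the law of the triple by at most
\[
\sum_{x\in\Lambda_0}e_x(m-2\ell)+2P[y\notin\Lambda_0].
\]
So the change tends to zero as $m\to\infty$. The law of the new triple has a density between $e^{-2\psi(\ell)}$ and $e^{2\psi(\ell)}$ with respect to the product of its marginals. Thus $\limsup_m\omega(m)\le e^{2\psi(\ell)}-1$ for every $\ell$.
\end{proof}

The replacement method will only compare $F_m$ and $F^m$ after an additional smoothing. The next lemma removes this smoothing.

\begin{lemma}[Doubling]\label{L:double}
Let $Q_m,\Sigma_m$ be probability measures on $\Z^d$, with $Q_0=\delta_0$, and put $E_m:=Q_m-\Sigma_m$. Suppose that
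\begin{enumerate}
\item[(i)] $\sup_{k\ge0}\|Q_{r+k}-Q_rQ_k\|\to0$ as $r\to\infty$;
\item[(ii)] $\|E_r\Sigma_r\|\to0$ and $\max_{r\le k\le7r}\|\Sigma_{r+k}-\Sigma_rQ_k\|\to0$ as $r\to\infty$;
\item[(iii)] $\|E_rQ_m\|\to0$ as $m\to\infty$, for every fixed $r$.
\end{enumerate}
Then $\|E_m\|\to0$.
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to an error whose norm tends to zero as $r\to\infty$, uniformly in the other indices. For $2r\le s\le8r$, conditions (i) and (ii) give
\[
E_s\simeq E_rQ_{s-r}\simeq E_rQ_rQ_{s-2r}\simeq E_r^2Q_{s-2r} .
\]
In particular $E_{4r}Q_{2m}\simeq(E_rQ_m)^2Q_{2r}$ for $m\ge r$. Given $\varepsilon\in(0,\frac12)$, we can therefore choose $r_0$ such that for $m\ge r\ge r_0$ and $2r\le s\le8r$,
\[
\|E_{4r}Q_{2m}\|\le\|E_rQ_m\|^2+\varepsilon/2,\qquad\|E_s\|\le\|E_rQ_r\|+\varepsilon .
\]
By (iii), $\|E_{r_0}Q_{2^tr_0}\|\le\varepsilon$ for all large integers $t$. By induction, the first inequality gives $\|E_{4^ir_0}Q_{2^{t+i}r_0}\|\le\varepsilon$ for $0\le i\le t$. At $i=t$ the two indices agree. The second inequality then yields $\|E_s\|\le2\varepsilon$ for $2\cdot4^tr_0\le s\le8\cdot4^tr_0$. These intervals cover all large $s$.
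\end{proof}

\begin{proof}[Proof of theorem \ref{T:sums}]
Put $\chi_k:=e^R(e^{\psi(k)}-1)$ and $\chi:=\sum_{k\ge1}\chi_k<\infty$. Let $\cF_i:=\sigma(X_l:l<i)$. For $i<j$ define the $\cF_i$-measurable kernel
\begin{equation}\label{kernel}
g_{ij}(a,b):=\frac{P[X_i=a\mid\cF_i]}{p_a}\Bigl(\frac{P[X_j=b\mid\cF_i,X_i=a]}{p_b}-1\Bigr).
\end{equation}
Then $|g_{ij}|\le\chi_{j-i}$. As $\sum_bp_b\Delta_b=0$, we have $\E[\Delta_{X_i}\Delta_{X_j}\mid\cF_i]=D_{g_{ij}}$. The telescoping identity
\begin{equation}\label{tele}
\delta_{W_j}-F^j=\sum_{i=0}^{j-1}\delta_{W_i}\Delta_{X_i}F^{j-1-i}
\end{equation}
now shows that
\[
F_{j+1}-F_jF=\E[(\delta_{W_j}-F^j)\Delta_{X_j}]=\sum_{i=0}^{j-1}\E[\delta_{W_i}D_{g_{ij}}]F^{j-1-i} .
\]
Consequently
\begin{equation}\label{step}
\|(F_{j+1}-F_jF)F^r\|\le\chi\kappa(r)\qquad(j,r\ge0),
\end{equation}
and a second telescoping gives $\|(F_k-F^k)F^r\|\le\chi k\kappa(r)$.

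Apply lemma \ref{L:double} with $Q_m=F_m$ and $\Sigma_m=F^m$. Condition (ii) follows from the last bound and lemma \ref{L:smooth} b). Condition (i) follows from lemma \ref{L:forget} b). The measure $F_r-F^r$ has mass zero and is supported on one coset of $\Lambda$. So (iii) follows from lemma \ref{L:forget} a) by dominated convergence.
\end{proof}

\section{Renewal approximation of occupation times}\label{S:ren}

Let $T$ be a c.e.m.p.t.\ of $(X,\mathcal A,\mu)$. Let $X=A_1\cup\dots\cup A_d$ be a measurable partition, and put $\bS_n:=(\bS_n(A_i))_{i\le d}$. Take a set $Y$ with $\mu(Y)=1$, return time $\varphi_Y$ and induced map $T_Y$. Let $\gamma$ be a countable partition of $Y$. We assume that $\varphi_Y(x)$, and the list of sets $A_i$ visited by $Tx,\dots,T^{\varphi_Y(x)}x$, are constant on each cell.

On $Y$, with $P:=\mu|_Y$, let $X_j$ be the cell containing $T_Y^jx$, and let $Z_n:=\bS_n\circ T$. Each $a\in\gamma$ carries a finite lattice path $(Z_t)_{0\le t\le\varphi_Y}$, whose endpoint we call $\Phi(a)$. The path $(Z_n)_{n\ge0}$ is the concatenation of the paths of $X_0,X_1,\dots$. Let $(Z_n^*)$ be built in the same way from independent cells with law $p$.

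\begin{theorem}[Renewal approximation]\label{T:ren}
Suppose that $(X_j)$ satisfies $\sum_n\psi(n)<\infty$, that (V) holds, and that the values of $\Phi$ generate the group $\Z^d$. Then $\bS_n\approx Z_n^*$.
\end{theorem}

The number of components is arbitrary, and they need not be dynamically separated in the sense of \cite{ATZ}.

\begin{example}[Condition (V) cannot be omitted]
Let $(\epsilon_j)$ be a stationary symmetric Markov chain on $\{1,2\}$ with correlation $r\in(0,1)$. Let $(h_j)$ be an independent i.i.d.\ sequence with support $\{1,2,\dots\}$ and infinite mean. Consider the tower whose $j$-th excursion makes one step in $A_{\epsilon_j}$ and then $h_j$ steps in $A_3$. All hypotheses except (V) hold. The ratio $(\bS_n(A_1)-\bS_n(A_2))/\bS_n(A_1\cup A_2)^{1/2}$ is asymptotically normal with variance $(1+r)/(1-r)$. For $Z_n^*$ the variance is $1$.
\end{example}

We encode the laws of all $Z_n$ in one measure. For $z\in\Z^d$ let $|z|:=z_1+\dots+z_d$. For $K:\Z^d\to\mathbb R$ put
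\[
\|K\|_n:=\sum_{|z|=n}|K(z)|,\qquad\|K\|_{\mathrm{lev}}:=\sup_{n\in\Z}\|K\|_n .
\]
Then $\|QK\|_{\mathrm{lev}}\le\|Q\|\,\|K\|_{\mathrm{lev}}$. We write $K\equiv K'$ if $\|K-K'\|_n\to0$ as $n\to\infty$.

Let $H_a:=\sum_{0\le t<\varphi_Y}\delta_{Z_t}$, evaluated on the cell $a$, and let $H:=\sum_ap_aH_a$. Define
\[
G:=\sum_{n\ge0}\cL(Z_n)=\sum_{j\ge0}\E[\delta_{W_j}H_{X_j}],\qquad
G_{<M}:=\sum_{0\le j<M}\E[\delta_{W_j}H_{X_j}] .
\]
The restriction of $G$ to the level $|z|=n$ is the law of $Z_n$. Thus $\|G\|_{\mathrm{lev}}=1$ and $\|G_{<M}\|_n=P[|W_M|>n]$. The corresponding measures for $Z^*$ are $G^*=\sum_{j\geq0}F^jH$ and $G^*_{<M}$. Splitting the path after $m$ excursions and using lemma \ref{L:forget} b), we find
\begin{equation}\label{split}
\|G-F_mG\|_n\le P[|W_m|>n]+\omega(m) .
\end{equation}
Put $L(n):=\E[\varphi_Y\wedge n]$. Markov's inequality for the sum of the truncated return times gives
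\begin{equation}\label{markov}
P[|W_m|>n]\le mL(n)/n .
\end{equation}

\begin{lemma}[Change of the initial law]\label{L:init}
Let $(X_j)$ be c.f.-mixing, and let the values of $\Phi$ generate $\Z^d$. For $C\in\sigma(X_j:j<0)$ with $P(C)>0$, put $G^C:=\sum_n\cL(Z_n\mid C)$. Then $\delta_zG^C\equiv G$ for all $z\in\Z^d$. Moreover, $\bS_n\approx Z_n$.
\end{lemma}

\begin{proof}
As in \eqref{split}, $\limsup_n\|G^C-F_mG\|_n\le\omega(m)/P(C)$ for each fixed $m$. Hence $G^C\equiv G$. For $x\in\Lambda$,
\[
\limsup_n\|(\delta_x-\delta_0)G\|_n\le2\omega(m)+\|(\delta_x-\delta_0)F_m\|,
\]
so $\delta_xG\equiv G$ by lemma \ref{L:forget}. Also $\|H\|_n=P[\varphi_Y>n]\to0$. For any value $x_0$ of $\Phi$, dominated convergence now gives
\[
G=H+\sum_ap_a\delta_{\Phi(a)}G^{[X_{-1}=a]}\equiv\sum_ap_a\delta_{\Phi(a)}G\equiv\delta_{x_0}G .
\]
The $z$ with $\delta_zG\equiv G$ form a group, which is therefore $\Z^d$.

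Let $\nu\ll\mu$ be a probability. Decompose $X$ according to the first time $t\ge0$ with $T^tx\in Y$ and the value $z$ of $\bS_{t+1}$. On each of these countably many pieces, $\bS_n=z+Z_{n-|z|}\circ T^t$ for $n>t$, and the image of $\nu$ under $T^t$ has a density with respect to $P$. We may replace this density by its conditional expectation given $(X_j)_{j\ge0}$. We may then approximate it in $L^1$ by a function of finitely many $X_j$.

By convexity it remains to treat $P$ conditioned on a cylinder. Absorb the path of this cylinder into $z$ and use stationarity. The law in question is then the restriction of some $\delta_zG^C$ to level $n$, and the first assertion applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{T:ren}]
By lemma \ref{L:init} it suffices to prove $G\equiv G^*$. Fix $\varepsilon\in(0,\frac12)$. Put $a_n:=n/L(n)$, which tends to infinity, and let $m:=\lfloor\varepsilon a_n\rfloor$ and $M:=\lceil a_n/\varepsilon\rceil$.

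\smallskip
(i) \emph{Truncation.} The sum of the first $M$ return times, each truncated at $n$, has mean $ML(n)\ge2n$. Its variance is at most
\[
MnL(n)+2\chi ML(n)^2\le(1+2\chi)MnL(n).
\]
By Chebyshev's inequality, $P[|W_M|\le n]\le4(1+2\chi)\varepsilon$. This probability bounds $\|G-G_{<M}\|_{n'}$ for all $n'\le n$, and hence bounds $\|F^m(G-G_{<M})\|_n$. Together with \eqref{split}, \eqref{markov} and theorem \ref{T:sums}, we obtain
\[
\limsup_n\|G-F^mG_{<M}\|_n\le(5+8\chi)\varepsilon .
\]
The same bound holds for $G^*$. It remains to show that $\|F^m(G_{<M}-G^*_{<M})\|_{\mathrm{lev}}\to0$. Write $G_{<M}-G^*_{<M}=K_1+K_2$, where
\[
K_1:=\sum_{j<M}(F_j-F^j)H,\qquad K_2:=\sum_{j<M}\E[\delta_{W_j}(H_{X_j}-H)] .
\]

(ii) \emph{The completed excursions.} Since $F_j-F^j=\sum_{i<j}(F_{i+1}-F_iF)F^{j-1-i}$,
\[
K_1=\sum_{i<M}(F_{i+1}-F_iF)\,G^*_{<M-1-i} .
\]
Each $G^*_{<k}$ has mass at most one on every level. So \eqref{step} gives $\|F^mK_1\|_{\mathrm{lev}}\le\chi M\kappa(m)$. This tends to zero by lemma \ref{L:smooth} b), because $M=O(m)$.

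\smallskip
(iii) \emph{The excursion in progress.} As $\E[H_{X_j}-H]=0$, we may replace $\delta_{W_j}$ by $\delta_{W_j}-F^j$ in $K_2$. By \eqref{tele} and \eqref{kernel},
\[
K_2=\sum_{0\le i<j<M}\E\Bigl[\delta_{W_i}\sum_{a,b}g_{ij}(a,b)\,p_ap_b\,\Delta_aH_b\Bigr]F^{j-1-i} .
\]
Let $\Theta_m(z):=\sum_ap_a|(\Delta_aF^m)(z)|$. Lemma \ref{L:smooth} a) and dominated convergence give $\|\Theta_m\|\to0$. Pointwise on $\Z^d$, the absolute value of $F^mK_2$ is at most
\[
\Theta_m\Bigl(\sum_{k\ge1}\chi_kF^{k-1}\Bigr)\sum_{i\ge0}F_iH .
\]
By the lower bound in the definition of $\psi(1)$, we have $F_iH\le e^R\,\E[\delta_{W_i}H_{X_i}]$. The last sum is therefore at most $e^RG$. Hence $\|F^mK_2\|_{\mathrm{lev}}\le e^R\chi\|\Theta_m\|\to0$.
\end{proof}

\medskip
\textbf{Two separated components.} Let $X=A\cup B$ be a partition with $\mu(A)=\mu(B)=\infty$. Suppose that $Y_A:=B\cap T^{-1}A$ and $Y_B:=A\cap T^{-1}B$ have finite measure, and now let $Y:=Y_A\cup Y_B$. The map $T_Y$ swaps the two sets, so we can normalize $\mu(Y_A)=\mu(Y_B)=1$. On $Y_A$ the successive runs in $A$ and $B$ have lengths
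\[
\xi_j:=\varphi_Y\circ T_Y^{2j},\qquad\eta_j:=\varphi_Y\circ T_Y^{2j+1}.
\]
By Kac's formula, $\xi:=\xi_0$ and $\eta:=\eta_0$ have infinite mean. We assume that
\begin{enumerate}
\item[(S)] the sequence $\xi_0,\eta_0,\xi_1,\eta_1,\dots$ is c.f.-mixing, and both $\xi$ and $\eta$ have span one.
\end{enumerate}
Span one means that the differences of the possible values generate $\Z$. The mixing condition in (S) follows from the hypothesis of theorem 3 of \cite{ATZ}. Indeed, its assumption on $T_Y^2|_{Y_A}$ controls the cuts after an $\eta_j$, and its assumption on $T_Y^2|_{Y_B}$ controls the cuts after a $\xi_j$. Define $S_n^*$ as in the introduction.

\begin{corollary}\label{C:two}
If (S) holds with $\sum_n\psi(n)<\infty$, then $\bS_n(B)\approx S_n^*$.
\end{corollary}

\begin{proof}
Induce on $Y_A$, and take $X_j=\Phi(X_j)=(\xi_j,\eta_j)$. The law of $(\xi,\eta)$ is within a factor $e^{\pm R}$ of the product of its marginals. Hence $\Lambda=\Z^2$, and every nonzero linear form in $(\xi,\eta)$ has infinite variance. By theorem \ref{T:ren} we may assume that the pairs $(\xi_j,\eta_j)$ are independent of each other.

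To remove the dependence within the pairs, regroup them as $X_j':=(\eta_j,\xi_{j+1})$. This sequence is stationary, with $\psi(1)\le R$ and $\psi(2)=0$, and the two entries of $X'_j$ are independent. Let $X'_j$ carry the path with $\eta_j$ steps in $B$ followed by $\xi_{j+1}$ steps in $A$.

The proofs of $G\equiv G^*$ and $\delta_zG^C\equiv G$ used only the stationary sequence of paths, so both relations hold for $(X'_j)$. The second relation allows us to delete the initial run $\xi_0$, which is determined by $X'_{-1}$. The first allows us to make the $X'_j$ independent. The second, applied to the independent sequence, restores an initial run in $A$. We have arrived at the model which defines $S_n^*$.
\end{proof}

\section{Local limit theorems for regularly varying components}\label{S:loc}

We keep the setting of two separated components and the notation \eqref{norming}.

\begin{theorem}[Local limits without a mixing rate]\label{T:loc}
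Assume (S), and let $L_A\in\cR_{1-\alpha}$ and $L_B\in\cR_{1-\beta}$, where $\alpha,\beta\in(0,1]$ are not both equal to $1$. Let $n\to\infty$ so that $L_B(n)/L_A(n)\to\rho\in[0,\infty)$. Then assertions a) and b) of theorem \ref{T2} hold.
\end{theorem}

For $\beta=1$, this turns every nondegenerate case of theorem 3 of \cite{ATZ} into a local theorem for $\bS_n(B)$. The only additional hypothesis is the condition on the span. Some such condition is necessary, as one sees if $\eta$ is always even.

\begin{theorem}[Local limits for index one]\label{T:cauchy}
Assume (S) with $\sum_n\psi(n)<\infty$, and let the tails of $\xi$ and $\eta$ belong to $\cR_{-1}$. Then the conclusion of theorem \ref{T3} holds.
\end{theorem}

Let $s_n\in(0,\infty)^d$ have all coordinates tending to infinity. Operations on vectors are taken coordinatewise. We call probability measures $K_n$ on $\Z^d$ \emph{flat at scale} $s_n$ if $\|(\delta_{h_n}-\delta_0)K_n\|\to0$ whenever $h_n\in\Z^d$ and $h_n/s_n\to0$. We call $K_n$ and $K_n'$ \emph{close at scale} $s_n$ if they are the laws of variables $R_n,R_n'$ with $(R_n-R_n')/s_n\to0$ in probability. Closeness is transitive. By Skorokhod's representation, it holds if both sequences have the same weak limit after the same centring and division by $s_n$.

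\begin{lemma}[From weak to local]\label{L:flat}
At a given scale $s_n$ the following hold.

a) If $\mathcal X$ has a density, then the laws of $\lfloor z_n+s_n\mathcal X\rfloor$ are flat, for arbitrary random vectors $z_n$ independent of $\mathcal X$.

b) If $K_n,K_n'$ are close and $J_n$ is flat, then $\|(K_n-K_n')J_n\|\to0$.

c) If $K_n,K_n'$ are close and both are flat, then $\|K_n-K_n'\|\to0$.
\end{lemma}

\begin{proof}
Part a) follows from the continuity of translations in $L^1(\mathbb R^d)$. Part b) follows from $\|(K_n-K'_n)J_n\|\le\E\|(\delta_{R_n}-\delta_{R'_n})J_n\|$. For c), let $J_n$ be uniform on the lattice points of the box $[0,\varepsilon s_n]$. It is flat, so b) applies. By flatness, $\limsup_n\|K_n-K_nJ_n\|$ tends to zero with $\varepsilon$, and the same is true for $K_n'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T:loc}]
Since $\rho<\infty$, we have $\alpha\le\beta$, and hence $\alpha<1$. Moreover $a_A(n)/a_B(n)\to\rho$. So $c_n=b_B(a_A(n))$ satisfies $c_n/n\to\rho^{1/\beta}$.

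We induce on $Y_A$, with $X_j=(\xi_j,\eta_j)$, and write $W_j=(U_j,V_j)$ and $Z_n=(Z_n^A,Z_n^B)$. As before, $\Lambda=\Z^2$. The limit variables in a) and b) have densities. By lemmas \ref{L:init} and \ref{L:flat}, it suffices to show that $Z_n^B$ has the asserted weak limit and that its laws are flat at scale $c_n$.

\smallskip
(i) \emph{Weak convergence.} We first show that
\begin{equation}\label{stable}
\bigl(U_i/b_A(i),\,V_j/b_B(j)\bigr)\Longrightarrow(\cG_\alpha,\cG'_\beta)\qquad\text{as }i,j\to\infty .
\end{equation}
For $s,t>0$ write $\exp(-sU_i/b_A(i)-tV_j/b_B(j))=\prod_l(1-\vartheta_l)$. Here $\vartheta_l\in[0,1]$ is a function of the $l$-th run, and the product is finite. Karamata's Abelian theorem gives $1-\E[e^{-\xi/y}]\sim1/a_A(y)$ as $y\to\infty$, and similarly for $\eta$. Hence $\max_l\E\vartheta_l\to0$ and $\sum_l\E\vartheta_l\to\zeta:=s^\alpha+t^\beta$.

Expand the product. The sum $\sum_{l_1<\dots<l_k}\E[\vartheta_{l_1}\cdots\vartheta_{l_k}]$ is at most $(e^R\sum_l\E\vartheta_l)^k/k!$. For fixed $k$ and $\ell$, the tuples with a gap smaller than $\ell$ contribute $o(1)$. For all other tuples the expectation factorizes up to a factor $e^{\pm k\psi(\ell)}$. So the sum tends to $\zeta^k/k!$. By dominated convergence, $\E\prod_l(1-\vartheta_l)\to e^{-\zeta}$, which proves \eqref{stable}.

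Let $N_A(s):=\min\{i:U_i\ge s\}$ and $N_B(t):=\min\{j:V_j\ge t\}$. Inverting \eqref{stable} gives
\[
\bigl(N_A(s)/a_A(s),\,N_B(t)/a_B(t)\bigr)\Longrightarrow\bigl(\cG_\alpha^{-\alpha},(\cG'_\beta)^{-\beta}\bigr)\qquad\text{as }s,t\to\infty .
\]
For $0\le k<n$, we have $Z_n^B\le k$ if and only if the $(n-k)$-th step in $A$ precedes the $(k+1)$-th step in $B$. This means that $N_A(n-k)\le N_B(k+1)$. If $\rho=0$ and $k=\lfloor xc_n\rfloor$ with $x>0$, the probability of this event tends to
\[
\Pr\bigl[\cG_\alpha^{-\alpha}\le x^\beta(\cG'_\beta)^{-\beta}\bigr].
\]
If $\rho>0$ and $k=\lfloor xn\rfloor$ with $0<x<1$, it tends to
\[
\Pr\bigl[\rho(1-x)^\alpha\cG_\alpha^{-\alpha}\le x^\alpha(\cG'_\alpha)^{-\alpha}\bigr].
\]
These are the required distribution functions.

\smallskip
(ii) \emph{Flatness after a random number of excursions.} If $\beta=1$, the limit in \eqref{stable} has no density. We therefore randomize the number of excursions. Let $\tau_m$ be a sum of $m$ i.i.d.\ positive integers with generating function $1-\sqrt{1-z}$, independent of the runs. Then $\tau_m\ge m$ and $\tau_m/m^2\Rightarrow\tau$, where $\tau$ has the law of $\cG_{1/2}$.

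Put $Q_m:=\E[F_{\tau_m}]$ and $s_m:=(b_A(m^2),b_B(m^2))$. By \eqref{stable},
\[
W_{\tau_m}/s_m\Longrightarrow\mathcal X:=(\tau^{1/\alpha}\cG_\alpha,\,\tau^{1/\beta}\cG'_\beta),
\]
with $\tau,\cG_\alpha,\cG'_\beta$ independent. Given $\cG'_\beta$, this vector is a diffeomorphic image of $(\cG_\alpha,\tau)$. Since $\alpha<1$, it has a density. So $\Sigma_m:=\cL(\lfloor s_m\mathcal X\rfloor)$ is flat and close to $Q_m$ at scale $s_m$.

We check the hypotheses of lemma \ref{L:double}. Its conditions (i) and (iii) follow from lemma \ref{L:forget}, because $\tau_m\ge m$ and $\Lambda=\Z^2$. The first part of its condition (ii) is lemma \ref{L:flat} b). For the second part, take any $k=k(r)\in[r,7r]$. The scales $s_r$ and $s_{r+k}$ are comparable, and consecutive members of the list
\[
\Sigma_rQ_k,\qquad Q_rQ_k,\qquad Q_{r+k},\qquad\Sigma_{r+k}
\]
are close at this scale. The first and the last are flat, so lemma \ref{L:flat} c) applies. We conclude that $\|Q_m-\Sigma_m\|\to0$. In particular $Q_m$ is flat at scale $s_m$.

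\smallskip
(iii) \emph{Flatness of the occupation time.} Fix $\varepsilon>0$ and let $m:=\lceil(\varepsilon a_A(n))^{1/2}\rceil$. Since $L\le L_A+L_B$, there is a constant $C_0$ with $L(n)/n\le C_0/a_A(n)$ along our sequence. Averaging \eqref{split} over $\tau_m$ and using \eqref{markov}, we get
\[
\limsup_n\|G-Q_mG\|_n\le\E[1\wedge C_0\varepsilon\tau] .
\]
Let $h=h_n=o(c_n)$ and $z:=(-h,h)$. We have $s_m\sim(\varepsilon^{1/\alpha}n,\varepsilon^{1/\beta}c_n)$ and $c_n=O(n)$, so $z/s_m\to0$. Translation by $z$ preserves levels. Therefore
\[
\|\cL(Z_n^B+h)-\cL(Z_n^B)\|=\|(\delta_z-\delta_0)G\|_n\le2\|G-Q_mG\|_n+\|(\delta_z-\delta_0)Q_m\| .
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T:cauchy}]
By corollary \ref{C:two} we may assume that all runs are independent. Let $m=m_n$ and $\theta=\theta_n$ be as in \eqref{theta}, and write $s_A,s_B,\ell_A,\ell_B$ for the values at $m$. We have $L_A(t)=o(t)$, and $t\Pr[\xi>t]=o(L_A(t))$ by Karamata's theorem. Thus
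\begin{equation}\label{orders}
\ell_A=o(s_A),\qquad s_A=o(m\ell_A),
\end{equation}
and likewise for $B$.

We use two classical facts about i.i.d.\ positive integers of span one with tail in $\cR_{-1}$. First, $(U_{\lfloor mt\rfloor}-\lfloor mt\rfloor\ell_A)/s_A$ converges in the $J_1$-topology to the L\'evy process whose value at $t=1$ has the law of $\cC$ (\cite[Chapter 2]{IL}, \cite{Sk}). Second, by Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} and Scheff\'e's lemma, $\|\cL(U_m)-\cL(\lfloor m\ell_A+s_A\cC\rfloor)\|\to0$. The same holds for $V$. Consequently $F^r$, with $r:=\lfloor m/2\rfloor$, is flat at scale $(s_A,s_B)$.

Put $\sigma_n:=\max(\theta s_A,(1-\theta)s_B)$, which tends to infinity. By lemma \ref{L:flat} a), the approximating laws in theorem \ref{T3} are flat at scale $\sigma_n$. We show that the laws of $Z_n^B$ are close to them and flat at this scale.

\smallskip
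(i) \emph{Closeness.} Define $N$ by $|W_N|\le n<|W_{N+1}|$. By \eqref{theta} and \eqref{orders}, $|W_{\lfloor mt\rfloor}|/n\to t$ in probability. Hence $N/m\to1$ in probability. The point $Z_n$ lies coordinatewise between $W_N$ and $W_{N+1}$, and the limit processes are a.s.\ continuous at $t=1$. It follows that
\[
\bigl((Z_n^A-N\ell_A)/s_A,\,(Z_n^B-N\ell_B)/s_B\bigr)\Longrightarrow(\cC,\cC') .
\]
Since $(1-\theta)\ell_B=\theta\ell_A$, we have the identity
\[
Z_n^B-\theta n=(1-\theta)(Z_n^B-N\ell_B)-\theta(Z_n^A-N\ell_A),
\]
and closeness follows.

\smallskip
(ii) \emph{Flatness.} Consider the $n$ with $\sigma_n=\theta s_A$. The others are treated by exchanging the coordinates. Let $0\le h=o(\theta s_A)$, $z:=(-h,h)$ and $j:=\lfloor h/\ell_B\rfloor$. Then $j\ell_A\le h/\theta=o(s_A)$, and so $j=o(m)$ by \eqref{orders}.

The functional limit theorem gives $U_j=j\ell_A+o(s_A)$ and $V_j=j\ell_B+o(s_B)$ in probability. Also $h=o(s_A)$ and $|j\ell_B-h|\le\ell_B=o(s_B)$. Thus $F^j$ and $\delta_z$ are close at scale $(s_A,s_B)$. By lemma \ref{L:flat} b), $\|(\delta_z-F^j)F^r\|\to0$.

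By independence, $\|G-F^iG\|_n=P[|W_i|>n]$. This tends to zero for $i=r$ and for $i=r+j$. Therefore
\[
\|(\delta_z-\delta_0)G\|_n\le\|G-F^rG\|_n+\|(\delta_z-F^j)F^r\|+\|F^{r+j}G-G\|_n\longrightarrow0 .
\]
Lemma \ref{L:flat} c) completes the proof.
\end{proof}

\section{Application to maps with two indifferent fixed points}\label{S:maps}

We use the following standard result (\cite[Chapter 4]{A}, \cite[Section 1]{AD}). Let $S$ be an interval map with countably many full $C^2$ branches, $\inf|S'|>1$ and $\sup|S''|/(S')^2<\infty$. Then $S$ has a unique invariant probability density, which is Lipschitz and bounded away from zero. Under this density, the sequence of branches visited is c.f.-mixing, and $\psi(n)$ decays exponentially.

\begin{proof}[Proof of theorem \ref{T1}]
Let $Y=Y_A\cup Y_B$. The inverse branches of $T_Y$ are the maps $f_1\circ f_0^{k-1}:Y_B\to Y_A$ and $f_0\circ f_1^{k-1}:Y_A\to Y_B$, where $k\ge1$ is the return time. They are uniform contractions, since $\inf_YT'>1$.

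Let $C_1:=\max_i\sup|f_i''/f_i'|$. The intervals $f_0^j(Y_B)$, $j\ge0$, are disjoint. So $\log(f_0^j)'$ oscillates by at most $C_1$ on $Y_B$. For $v=f_1\circ f_0^{k-1}$ this gives
\[
\Bigl|\frac{v''}{v'}\Bigr|\le C_1\sum_{j<k}(f_0^j)'\le C_1e^{C_1}\sum_{j<k}\frac{\lambda(f_0^jY_B)}{\lambda(Y_B)}\le\frac{C_1e^{C_1}}{\lambda(Y_B)} .
\]
The other branches are handled in the same way. Hence the quoted result applies to $T_Y^2$ on $Y_A$ and on $Y_B$. Almost every orbit enters $Y$, so the usual inducing construction yields the conservative ergodic measure $\mu$. The sequence of runs is c.f.-mixing at an exponential rate. Both $\xi$ and $\eta$ take every positive integer value, so they have span one.

The density of $\mu$ has positive one-sided limits at $c$. By \eqref{tails},
\begin{equation}\label{asym}
\Pr[\xi>k]\sim\mathrm{const}\cdot f_0^k(c),\qquad\Pr[\eta>k]\sim\mathrm{const}\cdot(1-f_1^k(c)),
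\end{equation}
with positive constants. As $Tx-x=O(x^2)$, the function $1/f_0(x)-1/x$ is bounded. Thus $1/f_0^k(c)=O(k)$, and $\mu(A)=\E\xi=\infty$. Likewise $\mu(B)=\infty$. Corollary \ref{C:two} applies.
\end{proof}

\begin{proof}[Proof of theorems \ref{T2} and \ref{T3}]
Under \eqref{RV}, the function $I(x):=\int_x^c(Ty-y)^{-1}dy$ varies regularly at $0^+$ with index $-p_0$. Since $Tx/x\to1$, the uniform convergence theorem gives $I(x)-I(Tx)\to1$ as $x\to0^+$. Hence $I(f_0^k(c))\sim k$, and $k\mapsto f_0^k(c)$ belongs to $\cR_{-\alpha}$.

By \eqref{asym} the tail of $\xi$ is in $\cR_{-\alpha}$, and Karamata's theorem gives $L_A\in\cR_{1-\alpha}$. In the same way the tail of $\eta$ is in $\cR_{-\beta}$ and $L_B\in\cR_{1-\beta}$. We have just verified (S) with an exponential rate. So theorem \ref{T2} follows from theorem \ref{T:loc}, and theorem \ref{T3} follows from theorem \ref{T:cauchy}.
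\end{proof}

\end{document}
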